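\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\T}{\mathbb T}
\newcommand{\sD}{\mathscr D}
\newcommand{\ra}{\rightarrow}
\title{A short proof of the sharp spectral comparison\\
for deep-water Stokes waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
He and Cao determined how the co-periodic frequencies of a small
deep-water Stokes wave respond when the multiplier $|D|$ in the conformal
linearization is changed to $D$. At a nonsquare Fourier index $j\ge2$ the
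response begins at order $e^{2j+2}$ in the amplitude $e$, with an explicit
nonzero coefficient. We give a short proof of their theorem. The two
operators are symmetric for the same indefinite Hermitian form, so the
difference of their eigenvalues is given exactly by a pairing of the
negative Fourier modes of two eigenvectors. The leading term of this
pairing comes from one triangular recursion, which has a closed-form
solution. The argument needs no homotopy, no kernel estimate and no
expansion of a composition operator. We also recover the sixth-order
detuning and the eighth-order separation of normalized gaps at fixed
indices.
\end{abstract}

\section{Introduction}
A linear wave riding on a Stokes wave acquires Fourier modes of both
signs. In deep water the linearized equations, written in conformal
coordinates, are nonlocal only through the multiplier $|D|$. On positive
modes this multiplier equals the derivative $D=-i\partial_y$. A
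differential operator should therefore reproduce the frequencies at a
positive index to high order in the amplitude $e$. He and Cao~\cite{HC}
found the exact order for perturbations having the period of the wave.
Let $j\ge2$ be a nonsquare integer and let $\tau=\pm1$. The flat frequency
$-j+\tau\sqrt j$ continues to a physical frequency $\lambda_{j,\tau}$ and
to a frequency $\lambda_{\ra,j,\tau}$ of the differential operator. Their
main theorem states that
\[
 \lambda_{j,\tau}-\lambda_{\ra,j,\tau}
   =C_{j,\tau}e^{2j+2}+O_j(e^{2j+4})
\]
with an explicit $C_{j,\tau}\ne0$. We prove this theorem in full by a
direct comparison of the two eigenvectors.

\paragraph{An exact formula for the difference.}
The difference $|D|-D$ is not small, but we do not have to treat it as a
perturbation. Both operators are symmetric for one Hermitian form
$[\cdot,\cdot]$. If $u=(\xi,p)$ and $u_\ra=(\xi_\ra,p_\ra)$ are their
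eigenvectors, Green's identity gives
\[
 \lambda_{j,\tau}-\lambda_{\ra,j,\tau}
  =-\frac{2}{[u,u_\ra]}\sum_{n<0}|n|\,
        \widehat p(n)\overline{\widehat p_\ra(n)} .
\]
The Taylor coefficient of degree $r$ of either eigenvector has no mode
below $j-r$. The sum is thus led by the index $-1$, which each eigenvector
first reaches at degree $j+1$. The coefficients at the extreme indices
$j-r$ obey a closed recursion. For the differential operator an
exponential solves it. For the physical operator the recursion is the
same until the last step, where one entry of a $2\times2$ matrix changes
sign. These two facts give $C_{j,\tau}$.

\paragraph{Detuning from a quadratic identity.}
The comparison is used in~\cite{HC} to compute frequency combinations at
orders six and eight. That calculation also needs the lower-left entry of
the operator through order four. We obtain this entry from a quadratic
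identity for the Taylor sign coefficient, in place of a table of Stokes
expansions. This part is not needed for the main theorem. All our
statements concern fixed indices. We do not revisit the bounds uniform in
the index in~\cite[Appendix~B]{HC}.

\paragraph{Relation to earlier work.}
The results stated in Section~\ref{sec:statements} are due to He and Cao.
Their proof of the comparison works in a coordinate with constant
transport speed. There $|D|$ is conjugated by a composition operator, and
analyticity in $e$ rests on kernel
estimates~\cite[Lemma~4.1 and Appendix~A]{HC}. They join the two
operators by a homotopy, with uniform resolvent bounds on a scale of
Sobolev spaces~\cite[Lemma~4.3]{HC}. They then find the derivative of the
eigenvalue along the homotopy by classifying extremal paths in the left
and right perturbation series, and integrate it. Lemmas~\ref{lem:green}
and~\ref{lem:minus-one} below replace all of these steps.

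We keep one idea from their proof. The series of highest harmonics, its
values for the Stokes coefficients, and the use of Lagrange inversion come
from~\cite[Lemma~4.5]{HC}. We reprove what we need and apply the series to
the eigenvalue equation itself. The sums in the proof of
Proposition~\ref{prop:expansion} also appear in their paper. Maximal
Taylor--Fourier coefficients of Stokes waves, and their degeneracy in deep
water, were used earlier by Berti, Corsi, Maspero and Ventura~\cite{BCMV}.
As noted in~\cite{HC}, a support count for a comparison operator occurs in
the work of Castro, C\'ordoba and Zheng~\cite{CCZ} on the Burgers--Hilbert
equation. Our Hermitian form is the classical one behind the Krein
signature; see MacKay and Saffman~\cite{MS} for water waves. The quadratic
identity in Section~\ref{sec:detuning} is the steady case of a formula of
Wu~\cite{Wu}, given for periodic waves in~\cite{KW}.

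No result of~\cite{HC} is used in the proofs. We quote the existence of
the Stokes branch and the standard conformal form of the
linearization~\cite{BMV,BMVa,NS}, analytic perturbation of a simple
eigenvalue~\cite{Kato}, and Lagrange inversion~\cite{Stanley}.

\paragraph{Organization.}
Section~\ref{sec:statements} contains the statements.
Section~\ref{sec:coordinates} identifies the physical operator and the
highest harmonics of its coefficients. The comparison theorem is proved in
Section~\ref{sec:comparison}, and its two corollaries in
Section~\ref{sec:detuning}.

\paragraph{Notation.}
On $\T=\mathbb R/2\pi\mathbb Z$ let $\phi_n(y)=\exp(iny)$. The mean of $f$
is $\av f$, and $\widehat f(n)=\av{f\phi_{-n}}$. The operators $D$, $|D|$
and $\mathcal H$ multiply $\phi_n$ by $n$, $|n|$ and
$-i\operatorname{sign}n$. The letter $e$ always denotes the amplitude, and
$[t^r]$ extracts the coefficient of $t^r$ from a power series. Constants
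and amplitude intervals may depend on the Fourier indices under
consideration.

\subsection{Physical model and conventions}
With unit gravity and infinite depth, the elevation $\eta$ and the surface
potential $\psi$ satisfy~\cite{Zakharov,CS}
\begin{equation}\label{eq:ww}
 \eta_t=G(\eta)\psi,\qquad
 \psi_t=-\eta-\frac{\psi_x^2}2
   +\frac{(G(\eta)\psi+\eta_x\psi_x)^2}{2(1+\eta_x^2)},
 \qquad x\in\T,
\end{equation}
where $G(\eta)$ is the Dirichlet--Neumann operator. By the \emph{physical
linearization} at a travelling wave we mean the linearization of
\eqref{eq:ww} in the frame of the wave, with perturbations of $\eta$
having mean zero and perturbations of $\psi$ taken modulo constants. If
$i\beta$ is one of its eigenvalues, the associated frequency is
$\lambda=-\beta$. The momentum per period length is $I=-\av{\psi\eta_x}$.

\section{Spectral comparison and detuning}\label{sec:statements}
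\subsection{The Stokes branch and the two operators}
Near the flat state with speed one, the nonflat travelling waves of
\eqref{eq:ww} with $\eta$ even and $\psi$ odd lie on a unique curve. This
curve is analytic in a parameter $\epsilon$, with values in any fixed
Sobolev space. Along it $\eta=\epsilon\cos x+O(\epsilon^2)$ and the speed
is $c=1+\frac12\epsilon^2+O(\epsilon^3)$; see \cite[Theorem~2.1]{BMV} and
\cite[Theorem~1.3]{BMVa}. The fluid domain is a conformal image of the
lower half-plane. The boundary values of the conformal map are
\[
 Z=X+iY,\qquad X=y+\mathcal HY,\qquad Y=\eta\circ X,
\]
where $Y$ is even in $y$ and analytic in $\epsilon$ in the same sense; see
\cite[Proposition~3.3]{NS} and \cite[Section~2]{BMV}. We take
$e=2\widehat Y(1)=\epsilon+O(\epsilon^2)$ as the parameter. Translation by
$\pi$ preserves the parities of a wave and reverses the sign of $e$.
Uniqueness therefore gives
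\begin{equation}\label{eq:parity}
 Y(-e,y)=Y(e,y+\pi),\qquad c(-e)=c(e)=1+\tfrac12e^2+O(e^4).
\end{equation}

Define the real even functions
\begin{equation}\label{eq:ab}
 J=X'^2+Y'^2,\qquad b=\frac cJ,\qquad a=\frac{1-(bD)^2Y}{X'},
\end{equation}
and the operators
\begin{equation}\label{eq:operators}
 A=\begin{pmatrix}D\circ b&|D|\\a&bD\end{pmatrix},\qquad
 A_\ra=\begin{pmatrix}D\circ b&D\\a&bD\end{pmatrix}
\end{equation}
in $L^2(\T;\mathbb C^2)$, both with domain $H^1(\T;\mathbb C^2)$.
In~\cite{HC} the comparison operator is written in a coordinate $z=F(y)$
as
\begin{equation}\label{eq:transport}
 \widetilde A_\ra=\begin{pmatrix}vD&D\\\kappa&vD\end{pmatrix},\qquad
 v=\av{1/b}^{-1},\quad F'=\frac vb,\quad\av{F-y}=0,\quad
 \kappa\circ F=\frac{va}b .
\end{equation}
Proposition~\ref{prop:physical} shows that $iA$ has the nonzero
eigenvalues of the physical linearization, and that $\widetilde A_\ra$ is
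similar to $A_\ra$.

Fix a nonsquare integer $j\ge2$ and a sign $\tau=\pm1$, and put
\[
 w=\tau\sqrt j,\qquad \beta_0=j-w=w(w-1)>0 .
\]
By Lemma~\ref{lem:branches}, the operators $A$ and $A_\ra$ have simple
eigenvalues $\beta(e)$ and $\beta_\ra(e)$ issuing from $\beta_0$. Both are
even and analytic in $e$. The physical and comparison frequencies are
$\lambda_{j,\tau}=-\beta$ and $\lambda_{\ra,j,\tau}=-\beta_\ra$. By
\eqref{eq:momentum} they are also analytic functions of $I$.

\subsection{The comparison theorem}
\begin{theorem}[{He and Cao \cite[Theorem~2.1]{HC}}]\label{thm:main}
Let $j\ge2$ be a nonsquare integer, $\tau=\pm1$, $w=\tau\sqrt j$ and
$\gamma_j=-j/(j+1)!$. Then
\begin{equation}\label{eq:main}
 \lambda_{j,\tau}-\lambda_{\ra,j,\tau}
   =C_{j,\tau}e^{2j+2}+O_j(e^{2j+4}),\qquad
 C_{j,\tau}=\frac{\gamma_j^2}{w}
      \Bigl(1+\frac2{(j+1-w)^2-1}\Bigr).
\end{equation}
The sign of $C_{j,\tau}$ is $\tau$, and
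$C_{j,\tau}=\tau j^{3/2}((j+1)!)^{-2}(1+O(j^{-2}))$ for large $j$. As a
function of the momentum, the left side of \eqref{eq:main} equals
$2^{j+1}C_{j,\tau}I^{j+1}+O_j(I^{j+2})$.
\end{theorem}

Only $j=2$ and $j=3$ contribute at order eight or lower. For these
indices the formula gives
\begin{equation}\label{eq:low}
 C_{2,\tau}=\frac{1+2\tau\sqrt2}{21},\qquad
 C_{3,\tau}=\frac{2+7\tau\sqrt3}{1056}.
\end{equation}

\subsection{Detuning and normalized gaps}
\begin{corollary}[{\cite[Theorem~2.3]{HC}}]\label{cor:detuning}
For nonsquare $q\ge2$, the function
$\Delta_q=\lambda_{4q,+}-\lambda_{q,-}-3\lambda_{q,+}$ is analytic near
$I=0$, and
\[
 \Delta_q(I)=-c_qI^3+O_q(I^4),\qquad
 c_2=\frac{158+32\sqrt2}{21},\qquad c_q=6\quad(q\ge3).
\]
In particular, if $q\ge3$ and $I\ge0$ is small, then
$\Delta_q'(I)=-18I^2+O_q(I^3)$ and $-9I^3\le\Delta_q(I)\le-3I^3$.
\end{corollary}

\begin{corollary}[{\cite[Theorem~2.4]{HC}}]\label{cor:gaps}
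Let $s_j=(\lambda_{j,+}-\lambda_{j,-})/(2\sqrt j)$ and
\[
 f(x)=\frac1{8x}-\frac9{64(4x-1)}-\frac3{64(4x-9)} .
\]
Put $\mathfrak f(3)=f(3)+7/1056$, and $\mathfrak f(j)=f(j)$ for $j\ge5$.
For nonsquare $j,k\ge3$,
\[
 s_j-s_k=16\bigl(\mathfrak f(j)-\mathfrak f(k)\bigr)I^4+O_{j,k}(I^5),
\]
and $\mathfrak f(j)>\mathfrak f(k)$ whenever $j<k$.
\end{corollary}

\section{Conformal linearization and highest harmonics}
\label{sec:coordinates}
\subsection{The physical operator and its simple branches}
\begin{proposition}\label{prop:physical}
For small real $e$ the Stokes wave satisfies
\begin{equation}\label{eq:bernoulli}
 cb=c^2/J=c^2-2Y,\qquad I=c\av{Y|D|Y}.
\end{equation}
The physical linearization and $iA$ have the same nonzero eigenvalues,
with the same algebraic multiplicities. The operators $A_\ra$ and
$\widetilde A_\ra$ are similar.
\end{proposition}
\begin{proof}
In the moving frame the surface is a streamline. Pull the relative stream
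function back to the half-plane $\operatorname{Im}\zeta<0$. It differs
from $-c\operatorname{Im}\zeta$ by a bounded harmonic function with
constant boundary values. The relative complex potential is therefore
$-c\zeta$ plus a constant. If $(V,B)$ is the fluid velocity at the
surface, this gives
\begin{equation}\label{eq:velocity}
 \psi\circ X=c\mathcal HY,\qquad (c-V)\circ X=bX',\qquad B\circ X=-bY'.
\end{equation}
Bernoulli's law $(V-c)^2+B^2+2\eta=c^2$, which is the steady form of the
second equation in \eqref{eq:ww}, gives the first identity in
\eqref{eq:bernoulli}. The second is $I=-c\av{(\mathcal HY)Y'}$ integrated
by parts. The mean of $(c^2-2Y)Z'=c^2/\overline{Z'}$ also shows that
$\av\eta=\av{YX'}=0$, which is the normalization in~\cite{HC}.

For a perturbation $(h,k)$ of $(\eta,\psi)$, set $\xi=X'\,(h\circ X)$ and
$p=(k-Bh)\circ X$. By \cite[Section~2]{BMV}, this invertible substitution
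turns the linearized equations into
\[
 \xi_t=\partial_y\Bigl(\frac{(c-V)\circ X}{X'}\,\xi\Bigr)+|D|p,\qquad
 p_t=-\frac{1+((V-c)B_x)\circ X}{X'}\,\xi+\frac{(c-V)\circ X}{X'}\,p_y .
\]
By \eqref{eq:velocity} the two fractions are $b$ and $a$. After $p$ is
replaced by $ip$, the generator is $iA$.

The substitution preserves the mean of the first component and the
constants in the second. The physical space thus corresponds to $E/N$,
where $E=\{\av\xi=0\}$ and $N=\mathbb C(0,1)$. The operator $A$ takes
values in $E$ and vanishes on $N$. Hence its generalized eigenspace at any
$\beta\ne0$ lies in $E$ and meets $N$ trivially. This space maps onto the
generalized eigenspace in $E/N$, because $A-\beta$ is invertible on $N$.

Finally, if $\xi=F'\,(\tilde\xi\circ F)$ and $p=\tilde p\circ F$, then
$bF'=v$ and the chain rule give
\[
 D(b\xi)+Dp=F'\,(vD\tilde\xi+D\tilde p)\circ F,\qquad
 a\xi+bDp=(\kappa\tilde\xi+vD\tilde p)\circ F .
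\]
For each fixed $e$ this substitution is an isomorphism of $L^2$ and of
$H^1$, which proves the similarity.
\end{proof}

By \eqref{eq:parity} and \eqref{eq:bernoulli}, $I$ is an analytic function
of $e^2$ equal to $\frac12e^2+O(e^4)$. Its inverse is analytic, and
\begin{equation}\label{eq:momentum}
 e^2=2I+O(I^2).
\end{equation}

To treat both operators in \eqref{eq:operators} together, write $m(D)$ for
the upper-right entry, so that $m(n)=|n|$ or $m(n)=n$. At $e=0$ the
operator minus $\beta_0$ acts on the mode $n$ by the matrix
\begin{equation}\label{eq:block}
 K_m(n)=\begin{pmatrix}n-\beta_0&m(n)\\1&n-\beta_0\end{pmatrix}.
\end{equation}

\begin{lemma}\label{lem:branches}
For either choice of $m$, the matrix $K_m(n)$ is invertible at every
integer $n\ne j$. For small $e$ each of $A$ and $A_\ra$ has exactly one
eigenvalue near $\beta_0$. It is simple, even in $e$ and analytic. The
eigenvectors $u=(\xi,p)$ and $u_\ra=(\xi_\ra,p_\ra)$ can be chosen
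analytic in $H^1$, with common value $u_0=(-w,1)\phi_j$ at $e=0$.
\end{lemma}
\begin{proof}
When $m(n)=n$, the determinant is $(n-j)(n-(w-1)^2)$, and $(w-1)^2$ is
irrational. In the remaining case $n<0$ and $m(n)=|n|$, the determinant is
$(|n|+\beta_0)^2-|n|>0$. The matrix $K_m(j)$ has the distinct eigenvalues
$0$ and $2w$, and its kernel is spanned by $(-w,1)$. Moreover
$(K_m(n)-\sigma)^{-1}=O(|n|^{-1})$ as $|n|\to\infty$, uniformly for
$|\sigma|\le1$. Thus $\beta_0$ is an isolated simple eigenvalue at $e=0$,
and the resolvent maps $L^2$ boundedly into $H^1$ on a small circle around
it.

Both families are analytic in $e$ as bounded operators from $H^1$ to
$L^2$. Their Riesz projections for this circle therefore have rank one and
are analytic as operators from $L^2$ to $H^1$
\cite[Chapter~VII, \S\S1--2]{Kato}. Applying them to $u_0$ gives analytic
eigenvectors, and hence analytic eigenvalues. By \eqref{eq:parity},
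translation by $\pi$ conjugates each operator at $e$ to the same operator
at $-e$. The eigenvalues are therefore even.
\end{proof}

\subsection{Highest harmonics of the coefficients}
Call a series $g=\sum_{r\ge0}e^rg_r(y)$ \emph{centred at $k$} if
$\widehat g_r(n)=0$ whenever $|n-k|>r$. Its \emph{edge} is the formal
power series
\[
 g^\natural(\varrho)=\sum_{r\ge0}\widehat g_r(k-r)\varrho^r .
\]
Put $\sD=\varrho\partial_\varrho$. If $f$ is centred at $0$ and $g$ at
$k$, then $fg$ and $m(D)g$ are centred at $k$, and
\begin{equation}\label{eq:rules}
 (fg)^\natural=f^\natural g^\natural,\qquad
 (m(D)g)^\natural=m(k-\sD)g^\natural .
\end{equation}
Here $m(k-\sD)$ multiplies $\varrho^r$ by $m(k-r)$. The product rule holds
because the lowest allowed mode of $f_sg_{r-s}$ arises only from the
lowest allowed modes of both factors. A series centred at $0$ with
$f_0=1$ has a reciprocal centred at $0$, by the geometric series. A
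function of $e$ alone is centred at $0$, and its edge is its value at
$e=0$.

\begin{lemma}\label{lem:edge}
The series $Y$, $a$ and $b$ are centred at $0$. With $T=2Y^\natural$,
\begin{equation}\label{eq:tree}
 (1-T)(1+\sD T)=1,\qquad T=\varrho\exp T,\qquad
 a^\natural=b^\natural=1-T .
\end{equation}
\end{lemma}
\begin{proof}
We have $J=Z'\overline{Z'}$, where
\[
 Z'=1+(|D|-D)Y,\qquad \overline{Z'}=1+(|D|+D)Y .
\]
At degree $r\ge1$, the equation $(c^2-2Y)J=c^2$ expresses $2(|D|-1)Y_r$ as
a linear combination of products of $Y_s$, $DY_s$ and $|D|Y_s$ with $s<r$.
In each product the indices $s$ sum to at most $r$. Since $|n|-1\ne0$ for
$|n|>r$, induction shows that $Y$ is centred at $0$. So are $a$ and $b$,
by \eqref{eq:ab}.

The edges of $Z'$ and $\overline{Z'}$ are $1+\sD T$ and $1$. Hence
\eqref{eq:bernoulli} gives $b^\natural=1-T$ and $(1-T)(1+\sD T)=1$, that
is, $(1-T)\sD T=T$. It follows that $\sD$ fixes $T\exp(-T)$. Since
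$T=\varrho+O(\varrho^2)$, this series equals $\varrho$. Finally, $bD$ acts
on edges as $-(1-T)\sD$, which sends $T$ to $-T$. With $X'=1+|D|Y$ we
obtain
\[
 (aX')^\natural=1-\tfrac12T=(1-T)\bigl(1+\tfrac12\sD T\bigr)
   =(bX')^\natural ,
\]
and so $a^\natural=b^\natural$.
\end{proof}

\section{Sharp spectral comparison}\label{sec:comparison}
\subsection{Green's identity}
For $u=(\xi,p)$ and $\tilde u=(\tilde\xi,\tilde p)$, define the Hermitian
form
$[u,\tilde u]=\av{\xi\,\overline{\tilde p}+p\,\overline{\tilde\xi}}$.

\begin{lemma}\label{lem:green}
For small real $e$, the eigenvalues $\beta$ and $\beta_\ra$ are real. The
eigenvectors of Lemma~\ref{lem:branches} satisfy $[u,u_\ra]=-2w+O(e)$ and
\begin{equation}\label{eq:green}
 (\beta-\beta_\ra)[u,u_\ra]
   =2\sum_{n<0}|n|\,\widehat p(n)\overline{\widehat p_\ra(n)} .
\end{equation}
\end{lemma}
\begin{proof}
Exchanging the rows of either operator in \eqref{eq:operators} gives
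$\bigl(\begin{smallmatrix}a&bD\\D\circ b&m(D)\end{smallmatrix}\bigr)$.
This is symmetric in $L^2$, since $a$, $b$ and $m$ are real. Hence $A$ and
$A_\ra$ are symmetric for $[\cdot,\cdot]$. Each of $[u,u]$,
$[u_\ra,u_\ra]$ and $[u,u_\ra]$ equals $[u_0,u_0]+O(e)=-2w+O(e)$. The
first two are nonzero, so both eigenvalues are real. Consequently
\[
 (\beta-\beta_\ra)[u,u_\ra]=[Au,u_\ra]-[u,A_\ra u_\ra]
 =[(A-A_\ra)u,u_\ra]=\av{\overline{p_\ra}\,(|D|-D)p}.
\]
Parseval's identity gives \eqref{eq:green}.
\end{proof}

\subsection{The eigenvectors at the first negative index}
Let $P_-$ be the projection onto the negative Fourier modes, and put
$\nu=1+\beta_0=j+1-w>1$.

\begin{lemma}\label{lem:minus-one}
With remainders in $H^1$,
\[
 P_-p_\ra=\gamma_j\,e^{j+1}\phi_{-1}+O(e^{j+2}),\qquad
 P_-p=\frac{\nu^2+1}{\nu^2-1}\,\gamma_j\,e^{j+1}\phi_{-1}+O(e^{j+2}).
\]
\end{lemma}
\begin{proof}
With subscripts denoting Taylor coefficients in $e$, the equation
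$Au=\beta u$ reads
\[
 (A_0-\beta_0)u_r=-\sum_{s=1}^r(A_s-\beta_s)u_{r-s}.
\]
By Lemma~\ref{lem:edge}, $A_s$ moves a Fourier index by at most $s$. Since
$K_m(n)$ is invertible for $n\ne j$, induction on $r$ shows that $u$ is
centred at $j$. The same argument applies to $u_\ra$. Analyticity in $H^1$
then gives
\[
 P_-p=\bigl([\varrho^{j+1}]p^\natural\bigr)e^{j+1}\phi_{-1}+O(e^{j+2}),
\]
and likewise for $p_\ra$. It remains to find one coefficient of each edge.

By \eqref{eq:rules} and \eqref{eq:tree}, the edge $(\Xi,P)$ of either
eigenvector solves
\begin{equation}\label{eq:edge-system}
\begin{aligned}
 (j-\sD)\bigl((1-T)\Xi\bigr)+m(j-\sD)P&=\beta_0\Xi,\\
 (1-T)\bigl(\Xi+(j-\sD)P\bigr)&=\beta_0P .
\end{aligned}
\end{equation}
Write $(\Xi,P)=\sum_rU_r\varrho^r$. As $T$ has no constant term, the
coefficient of $\varrho^r$ in \eqref{eq:edge-system} has the form
\begin{equation}\label{eq:recursion}
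 K_m(j-r)\,U_r=L_r(U_0,\dots,U_{r-1}),\qquad r\ge1 .
\end{equation}
The linear map $L_r$ collects the terms containing $T$, so it does not
depend on $m$. By Lemma~\ref{lem:branches}, the value $U_0=(-w,1)$
determines the solution.

For $m(n)=n$ the solution is
\[
 P=\exp(-jT),\qquad \Xi=-\frac{wP}{1-T}.
\]
Indeed $(j-\sD)P=j(1+\sD T)P=jP/(1-T)$. The two equations in
\eqref{eq:edge-system} thus reduce to $j(1-w)=-w\beta_0$ and
$j-w=\beta_0$, both of which hold. For $T=\varrho\exp T$, Lagrange
inversion~\cite[Section~5.4]{Stanley} states that
$[\varrho^r]\Phi(T)=r^{-1}[t^{r-1}]\Phi'(t)\exp(rt)$ for $r\ge1$ and any
power series $\Phi$. Hence
\[
 [\varrho^{j+1}]p_\ra^\natural=-\frac j{j+1}\,[t^j]\exp t=\gamma_j .
\]

Now let $U_r$ belong to $A$ and $U_{\ra,r}$ to $A_\ra$. For $r\le j$ the
two recursions \eqref{eq:recursion} coincide, so $U_r=U_{\ra,r}$. At
$r=j+1$ their right sides are therefore equal, which means that
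\[
 \begin{pmatrix}-\nu&1\\1&-\nu\end{pmatrix}U_{j+1}
 =\begin{pmatrix}-\nu&-1\\1&-\nu\end{pmatrix}U_{\ra,j+1}.
\]
Multiplication by the row $(1,\nu)$ removes the first components and
leaves $(\nu^2-1)[\varrho^{j+1}]p^\natural=(\nu^2+1)\gamma_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The right side of \eqref{eq:green} is a bounded sesquilinear form in
$P_-p,P_-p_\ra\in H^1$. Lemmas~\ref{lem:green} and~\ref{lem:minus-one}
give
\[
 \lambda_{j,\tau}-\lambda_{\ra,j,\tau}=\beta_\ra-\beta
 =\frac{\gamma_j^2}{w}\,\frac{\nu^2+1}{\nu^2-1}\,e^{2j+2}+O(e^{2j+3}).
\]
The left side is even and analytic, so the remainder is $O(e^{2j+4})$.
This is \eqref{eq:main}. Since $\nu>1$, the coefficient has the sign of
$w$. Its behaviour for large $j$ follows from
$\gamma_j^2/w=\tau j^{3/2}((j+1)!)^{-2}$ and $\nu/j\to1$. Substitution of
\eqref{eq:momentum} gives the expansion in $I$.
\end{proof}

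\section{Sixth- and eighth-order detuning}\label{sec:detuning}
By Theorem~\ref{thm:main}, it suffices to expand the comparison
frequencies. We use the operator $\widetilde A_\ra$ in
\eqref{eq:transport}, whose only variable coefficient is $\kappa$. Write
$M=\av\kappa$ and $W=\kappa-M$, with the mean taken in $z$.

\subsection{The nonconstant coefficient}
\begin{lemma}\label{lem:kappa}
The functions $v=1-\frac12e^2+O(e^4)$ and $M=1+O(e^4)$ are even and
analytic in $e$. Uniformly in $z$,
\[
 W=2e^3\cos z+e^4\cos2z+O(e^5).
\]
There is a real number $\mu$ such that
$|\widehat W(\pm1)|^2=e^6+\mu e^8+O(e^9)$.
\end{lemma}
\begin{proof}
Let a dot denote $b\partial_y$ and put $R=1/Z'$. Then
$\dot Z=c\overline R$, and \eqref{eq:bernoulli} reads
$|\dot Z|^2+2Y=c^2$. Differentiation shows that $\ddot Z+i$ is
perpendicular to $Z'$. Its imaginary part is $aX'$ by \eqref{eq:ab}, so
$\ddot Z+i=iaZ'$. Multiplying by $-i\overline{Z'}$ gives Wu's identity
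\[
 aJ=\overline{Z'}+c^2R\,D\overline R .
\]
The function $Z'-1$ is small and has only negative modes, with real
coefficients. Thus $R=\sum_{n\ge0}r_n\phi_{-n}$ with real $r_n$, and
\[
 \av{aJ}=1+c^2\sum_{n\ge1}nr_n^2,\qquad
 \widehat{aJ}(\pm k)=c^2\sum_{n\ge1}nr_nr_{n+k}\quad(k\ge1).
\]
The series $R$ is centred at $0$ with edge $1-T$, where
$T=\sum_nT_n\varrho^n=\varrho+\varrho^2+\frac32\varrho^3+\cdots$. Together
with \eqref{eq:parity}, this gives $r_n=-T_ne^n+O(e^{n+2})$ for $n\ge1$.
Each Taylor coefficient of the sums above involves finitely many terms.
Hence $\av{aJ}=1+e^2+O(e^4)$ and
$\widehat{aJ}(\pm k)=T_{k+1}e^{k+2}+O(e^{k+4})$.

Parseval's identity for $Z'$ gives $\av J=1+e^2+O(e^4)$. The claim about
$v=c/\av J$ follows. Since $aJ$ is analytic in $e$ with values in $H^1$,
we also obtain
\[
 \kappa\circ F=\frac{aJ}{\av J}
  =\frac{\av{aJ}}{\av J}+2e^3\cos y+3e^4\cos2y+O(e^5),\qquad
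 \frac{\av{aJ}}{\av J}=1+O(e^4).
\]
Next, $F'=J/\av J=1+2e\cos y+O(e^2)$ gives $y=z-2e\sin z+O(e^2)$, and thus
$\cos y=\cos z+e(1-\cos2z)+O(e^2)$. Substitution yields the expansions of
$M$ and $W$. Finally,
$\widehat\kappa(h)=\av{aJ^2\exp(-ihF)}/\av J^2$ is analytic in $e$. For
$h=0$ it is even by \eqref{eq:parity}. For $h=\pm1$ it is $e^3+O(e^5)$,
which gives $\mu$.
\end{proof}

\subsection{Expansion of the comparison frequencies}
\begin{proposition}\label{prop:expansion}
For nonsquare $j\ge2$ and $w=\tau\sqrt j$,
\[
 \lambda_{\ra,j,\tau}=-jv+w\sqrt M+\frac{1-w}4(e^6+\mu e^8)
     +g(w)e^8+O_j(e^{10}),
\]
where
\[
 g(w)=\frac{3-w}{16}+\frac1{8w}-\frac9{128(2w+1)}-\frac3{128(2w-3)} .
\]
\end{proposition}
\begin{proof}
Let $(\xi,p)$ now be an eigenvector of $\widetilde A_\ra$ for $\beta_\ra$.
Then $\xi\ne0$, since otherwise $Dp=0$ and $\beta_\ra p=0$. Elimination of
$p$ gives $(vD-\beta_\ra)^2\xi=D(\kappa\xi)$. With
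$\omega=jv-\beta_\ra$, the mode $j+h$ of this equation is
\begin{equation}\label{eq:scalar}
 \delta_h\,\widehat\xi(j+h)=(j+h)\,\widehat{W\xi}(j+h),\qquad
 \delta_h=(\omega+hv)^2-(j+h)M .
\end{equation}
At $e=0$ the number $\delta_h$ equals $d_h=h(h+2w-1)$. As $w$ is
irrational, $|\delta_h|/h^2$ has a positive lower bound for $h\ne0$ and
small $e$. Define $S\phi_j=0$ and
$S\phi_{j+h}=(j+h)\delta_h^{-1}\phi_{j+h}$ for $h\ne0$. Then $S$ is
uniformly bounded on $L^2$, and $\xi=\widehat\xi(j)\phi_j+S(W\xi)$. Since
$W=O(e^3)$, we have $\widehat\xi(j)\ne0$. Normalizing this coefficient to
one gives $\xi=\phi_j+S(W\phi_j)+O(e^6)$ in $L^2$. Because $\av W=0$, the
case $h=0$ of \eqref{eq:scalar} becomes
\[
 \omega^2-jM=j\sum_{h\ne0}\frac{(j+h)|\widehat W(h)|^2}{\delta_h}+O(e^9).
\]

The right side is $O(e^6)$, so $\omega=w+O(e^4)$. For $|h|\le2$ it follows
that $\delta_h=d_h-h(h+w)e^2+O(e^4)$. The terms with $|h|\ge3$ sum to
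$O(e^{10})$, by Lemma~\ref{lem:kappa} and Bessel's inequality. Division by
$\omega+w\sqrt M=2w+O(e^4)$ gives
\[
 \omega-w\sqrt M=\Sigma_1(e^6+\mu e^8)+(\Sigma_2+\Sigma_3)e^8+O(e^9),
\]
where
\begin{align*}
 \Sigma_1&=\frac w2\sum_{h=\pm1}\frac{j+h}{d_h}
   =\frac w2\Bigl(\frac{w^2+1}{2w}-\frac{w+1}2\Bigr)=\frac{1-w}4,\\
 \Sigma_2&=\frac w2\sum_{h=\pm1}\frac{(j+h)h(h+w)}{d_h^2}
   =\frac{w(w+1)}8\Bigl(\frac{w^2+1}{w^2}-1\Bigr)=\frac18+\frac1{8w},\\
 \Sigma_3&=\frac w8\sum_{h=\pm2}\frac{j+h}{d_h}
   =\frac w{16}\Bigl(\frac{w^2+2}{2w+1}-\frac{w^2-2}{2w-3}\Bigr)\\
  &=\frac{1-w}{16}-\frac9{128(2w+1)}-\frac3{128(2w-3)} .
\end{align*}
Thus $\Sigma_2+\Sigma_3=g(w)$. The function
$\omega-w\sqrt M=\lambda_{\ra,j,\tau}+jv-w\sqrt M$ is even and analytic,
so the remainder is $O(e^{10})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:detuning}]
The three branches have $(j,w)=(4q,2\sqrt q)$, $(q,-\sqrt q)$ and
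$(q,\sqrt q)$. The weights $1,-1,-3$ annihilate both $j$ and $w$, and they
sum to $-3$. By Proposition~\ref{prop:expansion}, the corresponding
combination of comparison frequencies is $-\frac34e^6+O(e^8)$. For
$q\ge3$, Theorem~\ref{thm:main} gives the same expansion for $\Delta_q$.
For $q=2$ it adds $-C_{2,-}-3C_{2,+}=-(4+4\sqrt2)/21$ to the coefficient
of $e^6$, by \eqref{eq:low}. Now \eqref{eq:momentum} gives
$e^6=8I^3+O(I^4)$ and analyticity in $I$. The last two assertions follow
from the convergent expansion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gaps}]
The formula for $g$ gives $(g(w)-g(-w))/(2w)=f(j)-\frac1{16}$, and
\eqref{eq:low} gives $(C_{3,+}-C_{3,-})/(2\sqrt3)=7/1056$. For nonsquare
$j\ge3$, Theorem~\ref{thm:main} and Proposition~\ref{prop:expansion}
therefore yield
\[
 s_j=\sqrt M-\tfrac14(e^6+\mu e^8)
      +\bigl(\mathfrak f(j)-\tfrac1{16}\bigr)e^8+O_j(e^{10}).
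\]
Subtract the same formula for $k$ and use $e^8=16I^4+O(I^5)$. For $x\ge5$
we have $4x-1\ge3x$ and $4x-9\ge2x$, whence
$x^2f'(x)\le-\frac18+\frac1{16}+\frac3{64}<0$. Finally
$\mathfrak f(3)=7/352>223/16720=f(5)$.
\end{proof}

\end{document}
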